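\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
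\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}

\title{Hyperbolic folding and fibered links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a diagram of a hyperbolic link and the matrices of its holonomy representation, we decide in polynomial time whether the link is fibered. No candidate surface is needed, and the running time does not depend on the injectivity radius. The same holds for integral cohomology classes of polynomial size in any finite-volume hyperbolic 3-manifold. The algorithm is a three-dimensional version of Stallings folding, in which convex bodies take the place of edges. It is efficient because of an isoperimetric inequality for immersed 3-manifolds whose boundary has small genus.
\end{abstract}

\maketitle

\section{Introduction}

An oriented link in the 3-sphere is \emph{fibered} if its complement is a bundle over the circle whose fibers are Seifert surfaces. By a theorem of Stallings, a nonsplit link is fibered exactly when the kernel of the linking homomorphism from its group to $\ZZ$ is finitely generated~\cite{Stallings1962}. If one has a candidate fiber with handlebody complement, the question can be moved into a free group. Gir\~ao and Purcell did this for the state surfaces of a link diagram, and showed that Stallings folding~\cite{StallingsFold} decides in almost linear time whether such a surface is a fiber~\cite{GP}. However, a diagram of a fibered link need not display the fiber. In this paper, we use folding to decide whether the link itself is fibered.

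There are several general ways to detect fibering. They use sutured manifolds~\cite{Gabai}, normal surfaces~\cite{TW}, knot Floer homology~\cite{Ghiggini,Ni}, or twisted Alexander polynomials~\cite{FV}. None is known to run in polynomial time. Schleimer showed that fibering lies in NP for closed irreducible atoroidal 3-manifolds~\cite{Schleimer}, and Baroni recently extended this to all compact orientable 3-manifolds~\cite{Baroni}. Polynomial-time tests are known in special situations, such as the manifolds of tunnel number one treated by Dunfield and Thurston~\cite{DT}.

It is natural to ask whether hyperbolic geometry helps, since hyperbolic structures are usually found quickly in practice. Dunfield, Friedl, and Jackson obtained from the holonomy representation a torsion polynomial, which gives a necessary condition for fibering, and they conjectured that the condition is sufficient~\cite{DFJ}. We know of no earlier proof that fibering can be decided in subexponential time, even when the holonomy is supplied.

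Our main result, \refthm{Main}, is that the holonomy does determine fibering in polynomial time. It applies to every hyperbolic link, and more generally to cohomology classes of closed or cusped hyperbolic 3-manifolds. There is no hypothesis on the diagram or on the lengths of closed geodesics.

The proof rests on a membership test, \refthm{Member}. Given generators of a subgroup of the kernel, we thicken them to chains of convex bodies in $\HH$ and fold the chains together. We then repeatedly add short chords and fold again. After $j$ rounds, every word of length $2^j$ has been straightened. Normal surface theory shows that in the fibered case, polynomially many rounds exhibit a finite generating set of the kernel.

Foldings have been carried to many groups acting on nonpositively curved spaces; see for example \cite{KMW,BL,WW}. The difficulty for us is that the folded object could grow exponentially before its hidden coincidences are found. We show that it does not. Chords are added so that the boundary area grows by slightly \emph{less} than twice the added volume. On the other hand, the genus of the boundary stays bounded, and \refthm{Iso} then says that the boundary area is almost \emph{at least} twice the volume. Together these bound the volume. The use of a perimeter to control a completion process is in the spirit of McCammond and Wise~\cite{MW}, and the difference between area and twice the volume is familiar from the study of renormalized volume~\cite{VV}.

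We do not compute the hyperbolic structure; it is part of the input. Thus our theorem reduces fibering of hyperbolic links to that computation, and it does not give a polynomial-time test from a bare diagram. Such a test for all knots would include unknot recognition.

\subsection{Organization}
In \refsec{Prelim}, we fix the form of the input and state the main theorems. The isoperimetric inequality is proved in \refsec{Iso}. \refsec{Folding} describes the folding process and bounds its size, and \refsec{Computing} shows how to carry it out. In \refsec{Normal}, we bound word lengths in the fibered case and prove \refthm{Main}. Consequences for link diagrams, Seifert surfaces, and ideal triangulations appear in \refsec{Applications}.

\section{Preliminaries and main results}\label{Sec:Prelim}

Throughout, $M$ is a compact connected orientable 3-manifold whose interior has a complete hyperbolic metric of finite volume. A nonzero class $\phi\in H^1(M;\ZZ)$ is \emph{fibered} if it is induced by a fibration $M\to S^1$.

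\begin{definition}
An \emph{input of size $n$} consists of the following.
\begin{enumerate}
\item A triangulation of $M$ with at most $n$ tetrahedra, and a spanning tree in its 1-skeleton. The remaining edges give generators $x_i$ of $G=\pi_1(M)$.
\item An integral 1-cocycle, with values in $[-n,n]$, representing a nonzero class $\phi$.
\item The matrices of the $x_i$ under a discrete faithful representation $G\to\mathrm{PSL}_2(\CC)$. Their entries are required to have modulus at most $2^n$.
\end{enumerate}
Our algorithms read the entries only to polynomially many binary places.
\end{definition}

\begin{theorem}\label{Thm:Main}
There is a deterministic algorithm that takes an input of size $n$ and decides, in time polynomial in $n$, whether $\phi$ is fibered.
\end{theorem}

Let $K=\ker\phi\subset G$. The main step is the following.

\begin{theorem}\label{Thm:Member}
Suppose we are given an input of size $n$, an integer $k$, and words $h_1,\dots,h_m,g$ in the $x_i$, of total length at most $k$, representing elements of $K$. There is a deterministic algorithm, running in time polynomial in $n$ and $k$, such that:
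\begin{enumerate}
\item if it accepts, then $g$ lies in $H=\langle h_1,\dots,h_m\rangle$;
\item it accepts whenever $g$ is a product of at most $2^k$ of the elements $h_i^{\pm1}$.
\end{enumerate}
\end{theorem}

We may assume that $\phi$ is primitive. We identify $G$ with its image in $\mathrm{PSL}_2(\CC)$, and write $M_\infty=\HH/K$ for the infinite cyclic cover. Let $o\in\HH$ be the point fixed by $\mathrm{PSU}(2)$. Each $x_i$ moves $o$ a distance $O(n)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. A quantity is \emph{polynomial} if it is bounded by a fixed polynomial in the parameters, and \emph{exponential} if its logarithm is polynomial.

We use three standard facts from hyperbolic geometry.
\begin{enumerate}
\item[(G1)] Each point of a solid geodesic triangle is within distance $1$ of the union of any two sides. A vertex with angle at least $\pi/2$ is within distance $1$ of the opposite side. Ideal vertices are allowed.
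\item[(G2)] If $\sigma$ is a geodesic segment and $q\in[q_1,q_2]$, then
\[ \sinh d(q,\sigma)\le e^{-d(q,q_1)}\sinh d(q_1,\sigma)+e^{-d(q,q_2)}\sinh d(q_2,\sigma). \]
This holds because the hyperbolic sine of the signed distance to a plane satisfies $u''=u$ along geodesics.
\item[(G3)] Fix a Margulis constant. The \emph{depth} of a point of $M$, or of a cover, is its distance from the preimage of the thick part of $M$. In $\HH$, the points of depth greater than $s\ge0$ form disjoint convex sets, each a horoball or a round tube about a geodesic. At depth $d$, the injectivity radius of $M$ is at least $ce^{-2d}$.
\end{enumerate}
The $x_i$ cannot all preserve one horoball or tube, so $o$ has depth $O(n)$.

\begin{lemma}\label{Lem:Loops}
We have $\vol(M)\le Cn$. If $\gamma$ is a loop of length at most $\lambda$ and depth at most $d$, where $\lambda\ge1$, then $|\phi(\gamma)|\le Cn^2\lambda e^{6d}$.
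\end{lemma}

\begin{proof}
Coning $\partial M$ to the cusps and straightening simplices gives the volume bound. The cocycle is dual to a relative 2-cycle made of $O(n^2)$ triangles. Coning and straightening turns it into a locally finite cycle $\Sigma$ of area $O(n^2)$.

Let $\iota=ce^{-2d}$. Replace $\gamma$ by a polygon with $O(\lambda/\iota)$ sides of length at most $\iota$, and move each vertex at random in a ball of radius $\iota$. For small $c$, this does not change the homotopy class. Each side meets $\Sigma$ at most $C\area(\Sigma)/\iota^2$ times on average, and the bound follows.
\end{proof}

\section{An isoperimetric inequality}\label{Sec:Iso}

A compact region $\Omega\subset\HH$ satisfies $2\vol(\Omega)\le\area(\partial\Omega)$. Here we show that this survives in $M_\infty$, up to an error that does not depend on how many times the region overlaps itself.

\begin{theorem}\label{Thm:Iso}
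Let $Y$ be a compact 3-manifold with piecewise smooth boundary, immersed in $M_\infty$ and given the induced metric. Suppose that $b_1(Y)\le m$ and that the image of $Y$ has volume at most $V$, where $m,V\ge1$. Then for $0<\kappa<1$,
\[ 2\vol(Y)\le(1+\kappa)\area(\partial Y)+Cm^2V^3/\kappa^2. \]
\end{theorem}

We need two lemmas. The first is a variant of an estimate of Schoen~\cite{Schoen}. The second is a Riemannian form of the separator theorem for surfaces~\cite{GHT}, proved by the conformal method of Yang and Yau~\cite{YY}.

\begin{lemma}\label{Lem:Weak}
A compact region $\Omega\subset M_\infty$ satisfies $\min\{\vol(\Omega),1\}\le C\area(\partial\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $\area(\partial\Omega)$ is below a small constant. The set of depth at most $2$ is connected and noncompact. Cover it, with bounded multiplicity, by embedded balls of a fixed small radius, so that any two are joined by a chain of balls with overlaps of definite volume. By the relative isoperimetric inequality, each ball is almost filled by $\Omega$ or almost missed by it. Consecutive balls in a chain are of the same kind. Since $\Omega$ is compact, all are almost missed. Summing the relative isoperimetric inequalities bounds the volume of $\Omega$ at depth at most $2$ by $C\area(\partial\Omega)$.

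In a horoball or tube, the outward radial unit field has divergence at least $2$. Cut it off between depths $2$ and $1$. The divergence theorem then bounds the rest of $\vol(\Omega)$ in the same way.
\end{proof}

\begin{lemma}\label{Lem:Separator}
Let $\Sigma$ be a closed orientable Riemannian surface whose components have genus at most $m$, where $m\ge1$. For every $a>0$, some finite graph of length at most $C\sqrt{m/a}\,\area(\Sigma)$ cuts $\Sigma$ into pieces of area at most $a$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. Choose a nonconstant meromorphic function $\psi$ of degree at most $m+1$. Let $\Omega\subset\Sigma$ be a region of area $b$, and push its area measure forward to $\CC$. Take a disk of least radius $r$ with measure at least $b/100$. The concentric disk of radius $2r$ is covered by $25$ disks of radius less than $r$, so it has measure at most $b/4$. By the coarea formula and the Cauchy--Schwarz inequality, some concentric circle with radius in $[r,2r]$ has preimage in $\Omega$ of length at most $C\sqrt{mb}$. This divides $\Omega$ into two regions of area at most $0.99\,b$.

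Repeat until all regions have area at most $a$. For each $i\geq 0$, the regions that were divided and had area in $(0.99^{-i}a,\,0.99^{-i-1}a]$ are disjoint. Dividing them costs at most $C\sqrt{0.99^i\,m/a}\,\area(\Sigma)$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of \refthm{Iso}]
Round the corners, so that $\partial Y$ is smooth. Its total genus is at most $b_1(Y)\le m$. Cut it by \reflem{Separator} into connected pieces of area at most $a$, using a graph of length $\Lambda$. Call a piece \emph{elementary} if its fundamental group has abelian image in $K$. A piece that is not elementary becomes an essential subsurface of negative Euler characteristic after filling in disks. These subsurfaces are disjoint, so there are at most $2m$ such pieces.

Let $P$ be an elementary piece, with image group $A$, and lift $P$ to $\HH/A$. The group $A$ fixes a point at infinity. The unit vector field pointing to that point descends to $\HH/A$ and has divergence $-2$. Hence $2\vol(\Omega)\le\area(\partial\Omega)$ for every compact region $\Omega\subset\HH/A$.

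Flow $P$ along this field for a long time. Directions orthogonal to the flow contract like $e^{-t}$. So the final image of $P$ has arbitrarily small area, and the track of $\partial P$ has area at most the length of $\partial P$. The track of $P$ is thus a 3-chain with boundary $P+E_P$, and we may arrange that $\sum_P\area(E_P)\le2\Lambda+1$. Let $\nu_P$ be the integer-valued multiplicity function of this chain. Applying the inequality above to the sets $\{\nu_P\ge i\}$ and $\{\nu_P\le-i\}$, for $i\geq1$, gives
\[ 2\int|\nu_P|\le\area(P)+\area(E_P). \]

Push these chains forward to $M_\infty$, and subtract them from the chain $Y$. What remains is a compactly supported chain whose boundary has area at most $2ma+2\Lambda+1$. Let $\nu$ be its multiplicity function, and let $U$ be the image of $Y$. By \reflem{Weak}, we have $\vol(\Omega\cap U)\le CV\area(\partial\Omega)$ for every compact region $\Omega$. Summing over level sets gives $\int_U|\nu|\le CV(ma+\Lambda+1)$. The chain $Y$ is supported in $U$, so
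\[ 2\vol(Y)\le2\sum_P\int|\nu_P|+2\int_U|\nu|\le\area(\partial Y)+CV(ma+\Lambda+1). \]
Take $a$ to be a large constant times $mV^2/\kappa^2$. Then $CV\Lambda\le\kappa\area(\partial Y)$, and the theorem follows.
\end{proof}

\section{Folding convex bodies}\label{Sec:Folding}

Fix the data of \refthm{Member}. Subdivide the segments $[o,h_io]$ and $[o,go]$ into segments of length at most $1$. These, together with the points $o$ and $go$, are the \emph{initial cores}. A word in the $h_i^{\pm1}$ determines a polygonal path made of $H$-translates of initial cores. After replacing $k$ by a polynomial in $n$ and $k$, we may assume the following: $k$ is large, $k\ge n$, there are at most $k$ initial cores, and in case~(2) of the theorem, some such path from $o$ to $go$ has at most $2^{k-1}$ segments. Set
\[ L=12,\qquad \varepsilon=\frac1{kL^2},\qquad R=C_0\log k,\qquad \kappa=\tfrac12\varepsilon e^{-2R-4}, \]
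where $C_0$ is a large absolute constant. Note that $e^R$ and $1/\kappa$ are polynomial.

\subsection{Blocks}
Let $\sigma$ be a geodesic segment of length $l\le L$. For $p\in\HH$, let $s\in[0,l]$ be the position of the point of $\sigma$ nearest to $p$, and put
\[ f_\sigma(p)=d(p,\sigma)+\varepsilon s(l-s). \]
The \emph{block} with \emph{core} $\sigma$ and \emph{radius} $\rho\in[R,R+2]$ is $W(\sigma,\rho)=\{f_\sigma\le\rho\}$. It is a tube about $\sigma$, slightly pinched in the middle. It lies in the $\rho$-neighborhood of $\sigma$, and contains the $(\rho-1/k)$-neighborhood. The function $f_\sigma$ is 2-Lipschitz.

\begin{lemma}\label{Lem:Block}
Blocks are convex. At a point of $W(\sigma,\rho)$ at distance greater than $\rho$ from both endpoints of $\sigma$, the function $f_\sigma$ is smooth and
$\Div(\nabla f_\sigma/|\nabla f_\sigma|)\le2-\kappa$.
\end{lemma}

\begin{proof}
Use coordinates $dr^2+\cosh^2r\,ds^2+\sinh^2r\,d\theta^2$ about the line through $\sigma$, and write $q=s(l-s)$. For $0\le s\le l$, the boundary of the block is given by $r=\rho-\varepsilon q$. This is locally convex, because $r''=2\varepsilon<\sinh r\cosh r$. The rest of the boundary consists of two hemispheres, attached along convex corners. So the block is convex.

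A point as in the statement has $0<s<l$ and $R-L\le r\le R+2$. Put $w=|\nabla f_\sigma|=(1+\varepsilon^2q'^2/\cosh^2r)^{1/2}$. Then
\[ \Div\frac{\nabla f_\sigma}{|\nabla f_\sigma|}=\frac{\tanh r+\coth r}{w}+\frac{\varepsilon^2q'^2\tanh r-2\varepsilon}{w^3\cosh^2r}\le2+5e^{-4r}-\varepsilon e^{-2r}. \]
Our choice of $R$ gives $\varepsilon e^{2r}\ge10$, so this is at most $2-\kappa$.
\end{proof}

\subsection{Patterns}
\begin{definition}
A \emph{pattern} $\calP$ is a finite family of blocks $W_v$, with cores $\sigma_v$, together with a finite set of \emph{joins}. A join is a triple $(v,h,w)$ with $h\in H$ and $W_v\cap hW_w\ne\emptyset$. We require $(w,h^{-1},v)$ to be a join as well.

The \emph{gluings} of $\calP$ form the smallest set of triples that contains the joins and all $(v,1,v)$, and obeys the following \emph{folding rule}. If $(v,h,w)$ and $(w,h',u)$ are gluings, and $W_v\cap hW_w\cap hh'W_u\ne\emptyset$, then $(v,hh',u)$ is a gluing.
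\end{definition}

The set of gluings is closed under inversion, and it is finite since $G$ is discrete. Take a separate copy of $hW_v$ for each $h\in H$ and each $v$. Identify $hW_v$ with $h'W_w$ along their intersection in $\HH$ whenever $(v,h^{-1}h',w)$ is a gluing. The folding rule says that this is an equivalence relation. The quotient $\widehat Y$ is a Hausdorff space with a free action of $H$ and an equivariant map $\dev\from\widehat Y\to\HH$. The blocks through a point are pairwise glued, so $\dev$ is locally an embedding. The \emph{body} of the pattern is the compact space $Y=\widehat Y/H$. It maps to $M_\infty$, again by a local embedding.

Two lifts to $\widehat Y$ of convex subsets of $\HH$ that agree at one point therefore agree on the whole intersection. A point $y\in\widehat Y$ is \emph{$s$-interior} if the open ball of radius $s$ about $\dev(y)$ has a lift through $y$. When we speak of balls about $y$, or of points near $y$, we always mean within this lift. Points on cores are $(R-1)$-interior. If a lifted geodesic segment consists of $s$-interior points, then these balls fit together to give a lift of its $s$-neighborhood.

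\begin{lemma}\label{Lem:Triangle}
Suppose lifted segments $[a,b]$ and $[b,c]$ in $\widehat Y$ consist of $s$-interior points, where $s\geq2$. Then the triangle they span lifts, and its third side runs from $a$ to $c$ through $(s-1)$-interior points. Consequently, if two points are connected by a path of at most $k+1$ segments lying in cores, then they are connected by a lifted geodesic of $2$-interior points.
\end{lemma}

\begin{proof}
The lifts of the two $s$-neighborhoods agree at $b$, so their union lifts. The first claim now follows from (G1). For the second, halve the number of segments $\lceil\log_2(k+1)\rceil$ times.
\end{proof}

\begin{lemma}\label{Lem:Rank}
If the graph of joins is connected and has first Betti number $m$, then $b_1(Y)\le m$.
\end{lemma}

\begin{proof}
Choose a basepoint in each block. A gluing gives a path in $Y$ between two basepoints, passing through the intersection of the blocks. By convexity, its homotopy class is well defined. Every loop is homotopic to a product of such paths. In the folding rule, the three blocks share a point, so the new path is homotopic to the product of the old ones. Hence the joins generate $\pi_1(Y)$.
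\end{proof}

\subsection{Rounds}
The pattern $\calP_0$ has one block of radius $R$ for each initial core. Write $v_o$ and $v_g$ for those with cores $o$ and $go$. Along $[o,go]$, join consecutive blocks from $v_o$ to $v_g$, with label $1$. Do the same along each $[o,h_io]$, starting from $v_o$, and join the last block to $v_o$ with label $h_i$. The graph of joins is a rose with $m$ petals and one loose arc.

A \emph{chord} at $v$ is a segment $[x,y]$ of length at most $L$, with $x\in\sigma_v$ and $y\in h\sigma_w$ for some gluing $(v,h,w)$. Equivalently, it is a short lifted segment between two core points of $\widehat Y$. Chords $[x,y]$ at $v$ and $[x',y']$ at $v'$ are \emph{$s$-close} in a pattern if some gluing $(v,h,v')$ of that pattern has $d(x,hx')\le s$ and $d(y,hy')\le s$.

\begin{definition}\label{Def:Round}
Let $\calP_j^+$ be the pattern $\calP_j$ with all radii increased by $1/k$. A \emph{round} chooses a set of chords of $\calP_j^+$ such that:
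\begin{enumerate}
\item every chord of $\calP_j$ of length at most $10$ is $\frac14$-close in $\calP_j^+$ to a chosen chord;
\item no two chosen chords are $\frac1{20}$-close in $\calP_j$.
\end{enumerate}
For each chosen chord, at $v$ say, add to $\calP_j^+$ a block of radius $R$ with that chord as core, joined to $v$ with label $1$. The result is $\calP_{j+1}$.
\end{definition}

We perform $k$ rounds, and write $\widehat Y_j$ and $Y_j$ for the spaces of $\calP_j$. There are natural maps $\widehat Y_j\to\widehat Y_{j+1}$. By the folding rule, a new block is glued to the blocks at both ends of its chord. The graph of joins only gains leaves, so $b_1(Y_j)\le m$.

\begin{proposition}\label{Prop:Complete}
Suppose two points of $\widehat Y_0$ are connected by a path of at most $2^j$ initial cores. Then their images in $\widehat Y_j$ are connected by a lifted geodesic that stays within distance $1$ of the cores. In particular, in case~(2) of \refthm{Member}, the triple $(v_g,g,v_o)$ is a gluing of $\calP_k$.
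\end{proposition}

\begin{proof}
The case $j=0$ is clear. Suppose the two halves of a path have been straightened to $[a,b]$ and $[b,c]$ in $\widehat Y_j$. By \reflem{Triangle}, the segment $[a,c]$ lifts. It stays within distance $2$ of the cores.

Let $q\in[a,c]$. On each side of $q$, let $q_i$ be the point of $[a,c]$ at distance $3$ from $q$, or the endpoint if that is nearer. Choose a core point $y_i$ within distance $2$ of $q_i$, with $y_i=q_i$ in the case of an endpoint. Then $[y_1,y_2]$ is a chord of length at most $10$. By (G2),
\[ \sinh d(q,[y_1,y_2])\le2e^{-3}\sinh2<\tfrac12. \]
By condition~(1) of the round, $q$ is within distance $1$ of a core of $\widehat Y_{j+1}$.

For the last claim, follow the loose arc from $v_g$ back to $v_o$, and then follow the word for $g$. The endpoints of this path have the same image in $\HH$. So the lifted geodesic between them is constant, and they coincide in $\widehat Y_k$.
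\end{proof}

\subsection{The size of the body}
Fix $j\le k$, and write $Y=Y_j$. The endpoints of a core that is not initial lie on cores from earlier rounds. So from any core point, we can reach an endpoint of an initial core by moving at most $k+1$ times to an endpoint of the current core. We call such a path a \emph{descent}. At each step we may choose either endpoint.

Thin parts have very little volume, so we first show that they cannot hide many cores.

\begin{lemma}\label{Lem:Cover}
Let $V_2$ be the volume of the part of $Y$ of depth at most $2$. Then the cores in $Y$ are covered by $Ck(V_2+k)$ unit balls centered on cores. The same holds in $M_\infty$, with $Y$ replaced by its image.
\end{lemma}

\begin{proof}
Call a point of $\widehat Y$ a \emph{marker} if it is $2$-interior and has depth at most $1$, or if it is an endpoint of an initial core. Balls of a fixed small radius about markers of the first kind embed in $Y$. Hence we can select $C(V_2+k)$ orbits of markers so that every marker is within $\frac1{10}$ of a selected one. This accounts for the core points of depth at most $1$.

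Let $z$ be a core point of greater depth. Let $\tau$ be the inward radial path from $z$, ending at the center of the horoball or on the axis of the tube. Consider the closed half-space whose boundary plane is orthogonal to $\tau$ at $z$, and which faces away from $\tau$. If $z$ is on the axis, use any plane through $z$. A segment that meets a half-space has an endpoint in it. So some descent from $z$ ends at a point $z_0$ of this half-space. By \reflem{Triangle}, the geodesic $[z,z_0]$ lifts. Let $y$ be its first point of depth $1$, or $z_0$ if there is none. Then $y$ is a marker in the same horoball or tube as $z$, and $d(y,z)\le(k+1)L$.

Let $T(y)$ be the inward radial path from $y$, together with the axis in the case of a tube. The angle at $z$ between $[z,y]$ and $\tau$ is at least $\pi/2$. Applying (G1) twice shows that $z$ is within distance $2$ of $T(y)$ in $\HH$. It is therefore within distance $3$ of $T(y')$, where $y'$ is a selected marker near $y$. So $\dev(z)$ lies in one of $O(k)$ balls of radius $\frac12$ that depend only on $y'$.

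Suppose $z$ and $z^*$ give the same $y'$ and the same ball. The lifted segments $[y,z]$ and $[y^*,z^*]$ start near each other, and their images stay within distance $1$ in $\HH$. So the second lies in the lifted $2$-neighborhood of the first, and $z^*$ is within distance $1$ of $z$ in $\widehat Y$. This proves the first claim. The second is proved in the same way, working in $\HH$ modulo $K$.
\end{proof}

\begin{lemma}\label{Lem:Image}
The image of $Y$ in $M_\infty$ has polynomial volume.
\end{lemma}

\begin{proof}
Put $d=R+4$. A point of $Y$ of depth at most $2$ is within distance $R+2$ of a core point of depth at most $d$. If a core contains a point of depth at most $d$, then it has an endpoint of depth at most $d$. Otherwise its endpoints, being at most $L$ apart, would lie in one of the convex sets of (G3). Using a descent, we connect our point to an endpoint of an initial core by a path of length $O(k)$ and depth at most $d+L$.

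Suppose two points of $M_\infty$ lie over the same point of $M$, and are connected in this way to the same endpoint. By \reflem{Loops}, they differ by a polynomial power of the generating deck transformation. Since $\vol(M)\le Cn$, the part of the image of depth at most $2$ has polynomial volume. By \reflem{Cover}, the whole image is covered by polynomially many balls of radius $R+3$.
\end{proof}

\begin{lemma}\label{Lem:Area}
We have $\area(\partial Y)\le(2-\kappa)\vol(Y)+Cke^{2R}$. This remains true if all radii are increased by the same small amount.
\end{lemma}

\begin{proof}
We build up $Y$ as a union of the images of its blocks, in order of creation. The initial blocks have total boundary area at most $Cke^{2R}$. Let $W=W(\sigma,\rho)$ be a later block, let $Y'\subset Y$ be the union of the images of the earlier ones, and let $D$ be the part of the image of $W$ outside $Y'$. It suffices to show that adding $D$ increases the boundary area by at most $(2-\kappa)\vol(D)$.

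The blocks at the two ends of the chord $\sigma$ have radius at least $\rho+1/k$, so they contain the balls of radius $\rho$ about its endpoints. They are glued to $W$. Thus \reflem{Block} applies at every point of $W$ that maps into $D$.

The block $W$ may overlap itself in $Y$. Define $u$ on $D$ as the minimum of $f_\sigma$ over all preimages in $W$, and let $Z=\nabla u/|\nabla u|$. Locally $u$ is the minimum of finitely many smooth functions $f_i$, with unit gradients $Z_i$. The normal to an interface, pointing from $\{u=f_1\}$ to $\{u=f_2\}$, is a positive multiple of $\nabla f_1-\nabla f_2$. By the Cauchy--Schwarz inequality,
\[ \langle Z_2-Z_1,\nabla f_1-\nabla f_2\rangle\le0. \]
So $\Div Z\le2-\kappa$ on $D$ in the sense of distributions.

On the newly created boundary, $u=\rho$ and $Z$ is the outward normal. The rest of $\partial D$ is the part of $\partial Y'$ that gets covered, and there $|Z|\le1$. The divergence theorem shows that the area created minus the area covered is at most $(2-\kappa)\vol(D)$.
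\end{proof}

\begin{proposition}\label{Prop:Size}
Each $\calP_j$ has polynomially many blocks.
\end{proposition}

\begin{proof}
Increase all radii by the same sufficiently small amount. By compactness, this creates no new gluings. The functions defining the blocks are subanalytic, so their local minima have only finitely many critical values. Hence $Y$ becomes a 3-manifold with piecewise smooth boundary. Apply \refthm{Iso} with $\kappa/4$ in place of $\kappa$. By Lemmas~\ref{Lem:Rank} and~\ref{Lem:Image}, its error term is polynomial. Together with \reflem{Area}, it gives
\[ 2\vol(Y)\le(1+\kappa/4)(2-\kappa)\vol(Y)+E\le(2-\kappa/2)\vol(Y)+E, \]
where $E$ is polynomial. So $\vol(Y)\le2E/\kappa$.

By \reflem{Cover}, the cores in $Y_j$ are covered by polynomially many unit balls. Consider the chords chosen in the next round whose first endpoint lies in one of these balls, and translate them so that their first endpoints lie in a single lift of it. The blocks at which they start are then pairwise glued. By condition~(2) of the round, the chords are $\frac1{20}$-separated as pairs of points in a ball of radius $L+1$. So there are at most $C$ of them. Each round thus adds a number of blocks bounded by one polynomial, independent of $j$.
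\end{proof}

\section{Computing the gluings}\label{Sec:Computing}

A pattern with few blocks may have exponentially many gluings, because of cusps and short geodesics. We describe the gluings by a short list together with some lattices. The growth of the radii in each round gives room for approximation.

\begin{lemma}\label{Lem:List}
Let $\calP=\calP_j$. In polynomial time, we can compute a list $\calL$ of gluings of $\calP^+$ with the following property. For every gluing $(v,h,w)$ of $\calP$, there is $(v,h',w)\in\calL$ such that $hh'^{-1}$ moves each point of $W_v$ by at most $\frac1{100}$. We can also perform a test that succeeds if $(v_g,g,v_o)$ is a gluing of $\calP$, and succeeds only if $g\in H$.
\end{lemma}

\begin{proof}
For each $v$, choose an isometry $b_v$ taking $o$ to an endpoint of $\sigma_v$. Replace $W_v$ by $b_v^{-1}W_v$, and replace the label $h$ of a triple $(v,h,w)$ by $b_v^{-1}hb_w$. All blocks now lie in the ball $B(o,2R)$, and all labels move $o$ by at most $4R$.

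For an isometry $\tau$ near the identity, write $|\tau|=\|\log\tau\|$. There is a polynomial $Q=e^{CR}$ such that $\tau$ moves points of $B(o,10R)$ by at most $Q|\tau|$, and conjugation by a label multiplies $|\tau|$ by at most $Q$. Put
\[ \eta=\frac1{1000kQ},\qquad\xi=\frac\eta Q. \]
We say that blocks meet \emph{at level $s$} if they meet after their radii are increased by $s/k$. So $\calP$ is level $0$ and $\calP^+$ is level $1$. An isometry with $|\tau|\le3\eta$ carries a block at level $s$ into the same block at level $s+\frac1{100}$.

By the Margulis lemma, the elements of $b_v^{-1}Gb_v$ with $|\tau|\le C\eta$ commute. Their logarithms generate a discrete subgroup of a complex line in $\mathfrak{sl}_2(\CC)$. The core $\sigma_v$ has polynomial depth, so by (G3) the nonzero vectors in this subgroup have at least inverse exponential length.

\emph{The data.} We maintain a list $\calL$ of gluings of $\calP^+$ whose blocks meet at level $\frac12$. For each $v$, we also maintain an additive group $A_v$, generated by logarithms of elements $\tau$ such that $|\tau|\le2\eta$ and $(v,\tau,v)$ is a gluing of $\calP^+$. Let $A_v(s)$ be the set of $\exp a$ with $a\in A_v$ and $\|a\|\le s$.

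Every $\tau\in A_v(3\eta)$ gives a gluing $(v,\tau,v)$ of $\calP^+$. Indeed, $\log\tau$ is a sum of generators and their negatives. By the Steinitz lemma in the plane, the terms can be ordered so that all partial sums have norm at most $C\eta$. The corresponding translates of $W_v$ all contain $o$, so the folding rule applies at each step.

\emph{The procedure.} To \emph{insert} a triple $(v,h,w)$, look for $(v,h',w)\in\calL$ with $|hh'^{-1}|\le\xi/2$. If there is one, adjoin $\log(hh'^{-1})$ to $A_v$. If not, append the triple to $\calL$. Start with $\calL$ empty and $A_v=0$, and insert all joins and identity triples. Then repeat the following steps until neither changes anything.
\begin{enumerate}
\item[(a)] For $(v,h,w)\in\calL$, and each vector $a$ of norm at most $\xi$ in a reduced basis of $A_w$, adjoin $hah^{-1}$ to $A_v$. These vectors $a$ generate all vectors of $A_w$ of norm at most $\xi$.
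\item[(b)] Suppose $(v,h,w)$ and $(w,h',u)$ are in $\calL$, and $W_v$, $hW_w$, $hh'W_u$ meet at level $\frac18$. Insert $(v,\alpha hh',u)$ for every $\alpha$ in a $\xi/2$-net of $A_v(2\eta)$.
\end{enumerate}
The inequalities here need only be tested approximately. For instance, we may allow (b) to be applied when the blocks meet at level $\frac14$, and we test this by sampling $B(o,2R)$ on a net of polynomial size. Likewise, an insertion may append a triple unless $|hh'^{-1}|\le\xi/4$.

Each operation preserves the conditions on our data. In (b), the triple $(v,hh',u)$ is a gluing of $\calP^+$, and composing with $(v,\alpha,v)$ gives a gluing whose blocks meet at level $\frac12$. In (a) and in insertions, we compose gluings whose blocks differ by very small motions from a pair meeting at level $\frac12$. So the required triple intersections exist at level $1$.

\emph{Correctness.} We claim that at the end, every gluing of $\calP$ has the form $(v,\tau h,w)$ with $\tau\in A_v(\xi)$ and $(v,h,w)\in\calL$. This holds for joins and identities. Suppose the folding rule of $\calP$ applies to $(v,\tau h,w)$ and $(w,\tau'h',u)$. By (a),
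\[ \tau h\tau'h'=\beta hh',\qquad\text{where }\beta=\tau\cdot h\tau'h^{-1}\in A_v(2\eta). \]
Also, the blocks $W_v$, $hW_w$, $hh'W_u$ meet at level $\frac18$. Choose $\alpha$ in the net within $\xi/2$ of $\beta$. By (b), we have $\alpha hh'=\tau''h''$ with $\tau''\in A_v(\xi/2)$ and $(v,h'',u)\in\calL$. Then $\beta hh'=(\beta\alpha^{-1}\tau'')h''$ has the required form.

The claim gives the stated property of $\calL$. The test asks whether $(v_g,g,v_o)$ has this form, which is a question of membership in the lattice $A_{v_g}$. If it does, then $g\in H$.

\emph{Running time.} For each pair $v,w$, the listed labels are $\xi/4$-separated and move $o$ by at most $4R$. So $\calL$ has polynomial length. When $A_v$ grows, its rank increases or its covolume at least halves. So it grows only polynomially many times. The nets in (b) have $O(Q^2)$ points, and are found from reduced bases. Thus there are polynomially many operations in all.

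Finally, consider precision. All matrices have exponential norm, and the integer coefficients in lattice reduction have polynomially many digits. So each operation loses only polynomially many binary places. The only exact decisions concern linear relations among vectors in the discrete groups above. Their nonzero vectors have at least inverse exponential length, so the relations are rational with exponential denominators, and continued fractions recover them. Polynomially many binary places of the input therefore suffice.
\end{proof}

\begin{proof}[Proof of \refthm{Member}]
To perform a round, compute $\calL$ and place a $\frac1{10}$-net on each core. The \emph{candidates} are the chords of length at most $11$ that connect net points by way of a gluing in $\calL$. Go through the candidates in turn. Choose a candidate unless a gluing in $\calL$ shows that it is $\frac1{10}$-close to one already chosen.

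By \reflem{List}, both conditions of Definition~\ref{Def:Round} hold, with room for numerical error. By \refprop{Size}, the $k$ rounds take polynomial time, and so they use polynomial precision in total. Apply the test of \reflem{List} to $\calP_k$, and accept if it succeeds. This gives~(1), and \refprop{Complete} gives~(2).
\end{proof}

\section{Normal surfaces and the Stallings criterion}\label{Sec:Normal}

Change the cocycle by a coboundary so that it vanishes on the spanning tree, and divide by the greatest common divisor of its values. The values remain polynomial. The cocycle assigns an integer \emph{height} to each vertex of $M_\infty$, with the base vertex at height $0$. We extend the height linearly over simplices.

Choose a word $t$ of polynomial length with $\phi(t)=1$. One is found by breadth-first search, since the letters of any such word can be reordered so that the partial sums stay within $\max|\phi(x_i)|$ of zero. The elements
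\[ a_{i,j}=t^j\,x_i\,t^{-j-\phi(x_i)},\qquad j\in\ZZ, \]
generate $K$, and $ta_{i,j}t^{-1}=a_{i,j+1}$. Let $H_h$ be generated by the $a_{i,j}$ with $|j|\le h$. A based edge loop in $M_\infty$ with heights in $[-h,h]$ spells a word in these generators, with at most one letter for each edge.

\begin{lemma}\label{Lem:Criterion}
If $a_{i,\pm(h+1)}\in H_h$ for all $i$, then $\phi$ is fibered.
\end{lemma}

\begin{proof}
The hypothesis says that $t$ normalizes $H_h$, so $H_h=K$. Thus $K$ is finitely generated. It is torsion-free and $M$ is irreducible, so Stallings' fibration theorem applies~\cite{Stallings1962}.
\end{proof}

We need an effective converse.

\begin{proposition}\label{Prop:Distortion}
There is a polynomial $h=h(n)$ with the following property. If $\phi$ is fibered, then every based edge loop of length $\lambda$ in $M_\infty$ is homotopic to an edge loop with heights in $[-h,h]$, whose length is exponential in $n+\lambda$.
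\end{proposition}

The proof uses two results on normal surfaces. Let $N$ be a compact orientable irreducible 3-manifold, triangulated with $T$ tetrahedra. Let $\Gamma$ be a union of edges in $\partial N$, and consider only surfaces and isotopies that avoid $\Gamma$. Suppose that $(N,\Gamma)$ is boundary irreducible.
\begin{enumerate}
\item[(N1)] A fundamental normal surface has weight at most $2^{CT}$ \cite[Lemma~6.1]{HLP}.
\item[(N2)] Let $S$ be a connected, incompressible, boundary incompressible normal surface, not a sphere or disk, of least weight in its isotopy class. If $S$ is a normal sum, then no summand has a component of positive Euler characteristic. This is \cite[Theorem~4.1.36]{Matveev}, which extends a theorem of Jaco and Oertel~\cite{JO}.
\end{enumerate}
In particular, such an $S$ is a sum of fundamental surfaces $S_i$ with $\chi(S)\le\chi(S_i)\le0$.

\begin{lemma}\label{Lem:Product}
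Let $N=F\times[0,1]$ be triangulated with $T$ tetrahedra, where $F=F\times\{0\}$ is closed and orientable of genus at least $2$. An edge loop $\gamma$ of length $\lambda$, based on $F$, is homotopic to an edge loop in $F$ of length at most $\lambda$ times an exponential in $T$.
\end{lemma}

\begin{proof}
Choose a chain of simple closed curves $c_i$ on $F$, in which consecutive curves meet once, other pairs are disjoint, and the complement is one disk. Using a canonical system of loops of polynomial length~\cite{LPVV}, we may take the $c_i$ to cross polynomially many edges. After a polynomial subdivision, the $c_i$ have annular neighborhoods that are subcomplexes and miss the basepoint.

Let $\Gamma$ consist of all edges of $F$ outside the interior of the neighborhood of $c_i$. Apply (N2) to a least weight representative of $c_i\times[0,1]$. Some fundamental summand $A_i$ has boundary on $F$ that is nonzero in homology mod~$2$. It must also meet $F\times\{1\}$, and it has Euler characteristic zero. So $A_i$ is an annulus running from a parallel copy of $c_i$ to $F\times\{1\}$. By (N1), it has exponential weight.

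Lift $\gamma$ to the universal cover. If a lift of $c_i$ separates the endpoints of this path, then so does the corresponding lift of $A_i$. So at most $\sum_i|\gamma\cap A_i|$ lifts of the curves separate the endpoints. The square complex dual to the chain is nonpositively curved, and these lifts are the hyperplanes of its universal cover. Hence $\gamma$ is homotopic to a loop in $F$ that crosses the chain at most $\sum_i|\gamma\cap A_i|$ times. Each passage through the complementary disk costs polynomially many edges.
\end{proof}

\begin{proof}[Proof of \refprop{Distortion}]
Let $D$ be the double of $M$, or $M$ itself if it is closed. Its infinite cyclic cover $D_\infty$ is the product of $\RR$ and a closed surface of genus at least $2$. The retraction $D_\infty\to M_\infty$ preserves heights and edge lengths, so we may work in $D_\infty$. We also write $t$ for the generating deck transformation.

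\emph{Step 1: A fiber at polynomial height.} Let $U$ be the set of points of height at most $\frac12$. Then $U$ lies in the interior of $tU$, and $\partial U$ projects to an embedded surface in $D$ of polynomial total genus. Compress that surface until it is incompressible. This takes polynomially many compressions. Each one replaces $U$ by a region $U'$ that satisfies $t^{-1}U\subset U'\subset tU$ and again lies in the interior of $tU'$. So the final surface has a lift at polynomial height that separates the ends of $D_\infty$. Some component of the lift meets a line between the ends an odd number of times. It is not a sphere and it is incompressible, so it is isotopic to a fiber~\cite{Waldhausen}. In particular, the fiber has polynomial genus.

\emph{Step 2: A fiber of exponential weight.} Pass to the second barycentric subdivision. Take a regular neighborhood of the simplices meeting a polynomial range of heights that includes this fiber, and add all compact complementary components. These have polynomial height too, since each vertex is connected to its neighboring translates by paths of polynomial length. The component $X$ containing the fiber is irreducible and has polynomially many tetrahedra.

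Apply (N2) to the fiber in $X$, with $\Gamma$ the 1-skeleton of $\partial X$. Some fundamental summand $F$ meets a line between the ends an odd number of times. It maps to the fiber with nonzero degree and has no greater genus, so it is itself isotopic to a fiber. Its weight $w$ is exponential in $n$, by (N1), and its height is polynomial in $n$. It remains to homotope the given loop $\gamma$ into $F$.

\emph{Step 3: Retriangulating.} Move the basepoint to $F$ along a path of polynomial length. Choose $q$ polynomial in $n+\lambda$ so that $F$ and $\gamma$ lie between $t^{-q}F$ and $t^qF$. Let $N$ be the product region between $F$ and one of these translates. The normal surfaces cut the tetrahedra into cells, and we call the edges of these cells \emph{old}. Following Lackenby~\cite{Lackenby}, we replace this cell structure by a small triangulation.

All but polynomially many cells are prisms between parallel normal disks. Glued along their vertical faces, the prisms form an interval bundle over a surface $B$ with no closed components. The surface $B$ has polynomially many boundary edges, since each borders a cell that is not a prism. Its first Betti number is also polynomial, since the interior of the horizontal boundary embeds in $\partial N$.

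Triangulate the quadrilaterals of $B$, and contract a forest that connects each interior vertex to $\partial B$. The remaining edges become arcs with endpoints on $\partial B$. Discard trivial arcs, and keep one arc from each parallel class. This divides $B$ into polynomially many triangles and bigons. Use the prisms over these in place of the old prisms, and subdivide.

We obtain a triangulation of $N$ of polynomial size. A homotopy that preserves $F$ takes each old edge to a new edge path of bounded length. Conversely, each new edge in $F$ is homotopic in $F$ to an old edge path of length at most $Cw$.

\emph{Step 4: Pushing the loop into $F$.} The surface $F$ cuts $\gamma$ into exponentially many arcs, each made of old edges in one of the two regions $N$. Connect their endpoints to the basepoint by paths in $F$ of length at most $w$. By Step~3 and \reflem{Product}, each resulting loop is homotopic to an old edge loop in $F$ of exponential length. So the same is true of $\gamma$. Push this loop into the original 1-skeleton. Its heights are bounded by a polynomial in $n$ alone.
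\end{proof}

\begin{proof}[Proof of \refthm{Main}]
Take $h=h(n)$ as in \refprop{Distortion}. The elements $a_{i,\pm(h+1)}$ are represented by edge loops of polynomial length. So there is a polynomial $k=k(n)$ such that, if $\phi$ is fibered, each is a word of length at most $2^k$ in the generators of $H_h$. Enlarge $k$ to exceed the total length, in the letters $x_i$, of all $a_{i,j}$ with $|j|\le h+1$.

Apply \refthm{Member} to $H_h$ and to each $a_{i,\pm(h+1)}$. If $\phi$ is fibered, then all are accepted. If all are accepted, then $\phi$ is fibered by \reflem{Criterion}.
\end{proof}

\section{Applications}\label{Sec:Applications}

\subsection{Link diagrams and Seifert surfaces}

\begin{corollary}
Suppose an oriented hyperbolic link is given by a diagram with at most $n$ crossings, together with holonomy matrices for its Wirtinger generators whose entries have modulus at most $2^n$. Then one can decide in time polynomial in $n$ whether the link is fibered. If it is, one can also compute the Euler characteristic of the fiber, and so decide whether any given Seifert surface is a fiber.
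\end{corollary}

\begin{proof}
From the diagram, construct a triangulation of the exterior of polynomial size, as in~\cite{HLP}. Its edges pass under the link polynomially many times, so the $x_i$ are words of polynomial length in the Wirtinger generators. Their exponent sums give the cocycle, and multiplying matrices gives the holonomy. Now apply \refthm{Main}.

The first Betti number of a fiber is the span of the one-variable Alexander polynomial, which can be computed in polynomial time. A connected Seifert surface of a fibered link is a fiber exactly when it has this Betti number.
\end{proof}

Thus, for hyperbolic links with known holonomy, the question that Gir\~ao and Purcell answered for state surfaces can be answered in polynomial time for all Seifert surfaces. The complement of the surface need not be a handlebody.

\subsection{Geometric triangulations}
An ideal triangulation is \emph{geometric} if it is realized by positively oriented ideal tetrahedra in the complete structure. For these, no matrices need to be supplied.

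\begin{corollary}
Suppose we are given the gluing data of an ideal triangulation with at most $n$ tetrahedra, which is geometric with all dihedral angles at least $2^{-n}$. Let $\phi\ne0$ be given by a cocycle on the dual graph with values in $[-n,n]$. Then one can decide in time polynomial in $n$ whether $\phi$ is fibered.
\end{corollary}

\begin{proof}
By the theorem of Casson and Rivin, the geometric angles form the unique maximum of the concave volume function on the polytope of angle structures; see~\cite{FG}. Restrict to angles at least $2^{-n-1}$. For one tetrahedron, in terms of two of its angles, the negative of the Hessian of the volume is positive definite, with determinant $1$ and trace $O(2^n)$. So the volume is strongly concave with constant $2^{-O(n)}$. The ellipsoid method~\cite{GLS} therefore finds the angles to $b$ binary places in time polynomial in $n$ and $b$.

Developing the tetrahedra gives the face pairings, as matrices with exponential entries. After truncating and subdividing, we have an input of polynomial size, and \refthm{Main} applies.
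\end{proof}

\begin{remark}
In the fibered case, the algorithm also returns the monodromy in algebraic form. The generators of $H_h$ generate the fiber group. Every label in \refsec{Computing} is obtained from earlier labels by products, inverses, and powers whose exponents have polynomially many digits. Recording these operations gives straight-line programs of polynomial size for the action of $t^{\pm1}$ on the generators.
\end{remark}

\end{document}
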